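\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\vep}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\indic}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\PA}{\mathrm{PA}_n(m,\delta)}
\newcommand{\Gn}{\mathcal G_n}

\begin{document}
\parskip=4pt plus1pt minus1pt
\title{Who takes it all? Competition on expanders\\ and preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two infections with exponential passage times start from two uniformly chosen vertices of a large graph and compete for the others. We prove that one of them takes all but a vanishing fraction of the graph whenever their rates differ, assuming only that the degrees are uniformly integrable and that large sets expand. The same holds at equal rates if the growth is explosive. For preferential attachment graphs we determine the outcome for every degree exponent $\tau>2$. For $\tau<3$ there is a single winner, which may be the slower type. For $\tau=3$ there is a single winner, and it is not the slower type. For $\tau>3$ the types coexist exactly when their rates are equal. The last result comes from a limit law for distances in these graphs. For $\tau>3$, the weighted distance and the graph distance between two random vertices both have the form $\alpha^{-1}(\log n+\frac32\log\log n)+O(1)$, and we identify the law of the bounded term.
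\end{abstract}

\section{Introduction}

Let $G_n$ be a connected, possibly random, multigraph with $n$ vertices, and let $U,U_1,U_2,\ldots$ be independent uniformly chosen vertices. At time 0, a type 1 infection is placed at $U_1$ and a type 2 infection at $U_2$. Type 1 crosses each edge at rate 1, type 2 crosses each edge at rate $\lambda\geq1$, and a vertex keeps the first type that reaches it. Write $\bar N_i$ for the final fraction of vertices of type $i$. We say that there is a \emph{single winner} if $\bar N_1\wedge\bar N_2\convp0$ as $n\to\infty$.

Deijfen and van der Hofstad \cite{DH} discovered that, on the configuration model with power-law exponent $\tau\in(2,3)$, there is a single winner for every $\lambda$, and that the slower type can be this winner. They asked whether this persists on other networks, and named inhomogeneous random graphs and preferential attachment graphs as examples.

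We answer this question at the level of the fractions $\bar N_i$, in two ways. First, we prove a theorem that does not refer to any random graph model and does not require the graph to be locally tree-like. Second, we find the full phase diagram for preferential attachment. The main obstacle there is that, at equal rates, the fate of a vertex depends on the bounded fluctuations of its distances to the two sources. When the degrees have finite variance, only the leading order of the graph distance has been known. We obtain the limit law.

\subsection{The graphs}

A sequence of events holds with high probability (whp) if its probability tends to 1. Our general result uses two assumptions.
\begin{itemize}
\item[(A1)] For every $\vep>0$ there is $\zeta>0$ such that, whp, every set of at most $\zeta n$ vertices has total degree at most $\vep n$.
\item[(A2)] For every $\vep>0$ there is $R<\infty$ such that, whp, every set of at least $\vep n$ vertices is within graph distance $R$ of all but $\vep n$ vertices.
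\end{itemize}
Assumption (A1) is uniform integrability of the degrees. Given (A1), assumption (A2) follows from \emph{large-set expansion}: for each $\vep>0$ there is $c>0$ such that, whp, at least $cn$ edges leave every set with between $\vep n$ and $(1-\vep)n$ vertices. Indeed, by (A1) such a set then has linearly many outside neighbors, and this can be iterated. Both assumptions hold for bounded-degree expanders. They also hold for the giant component of an inhomogeneous random graph with an irreducible graphical kernel, where expansion follows from the stability theorem \cite[Theorem 3.9]{BJR}.

Give the edges independent Exp(1) weights. Let $T(u,v)$ be the smallest weight of a path from $u$ to $v$, and let $B(u,t)=\{v\colon T(u,v)\leq t\}$. We call $(G_n)$ \emph{explosive} if
\[
\lim_{t\to\infty}\ \sup_{K}\ \limsup_{n\to\infty}\PP\big(|B(U,t)|<K\big)=0.
\]
If the graphs have a local limit, this says that first passage percolation on the limit almost surely reaches infinitely many vertices in finite time.

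The \emph{preferential attachment graph} $\PA$ has an integer parameter $m\geq2$ and a real parameter $\delta>-m$. It starts with vertices 1 and 2 joined by $m$ edges. Each vertex $k=3,\ldots,n$ arrives with $m$ half-edges. These are attached one at a time, each to a vertex $j<k$ chosen with probability proportional to the current degree of $j$ plus $\delta$. The degrees follow a power law with exponent $\tau=3+\delta/m$. The case $\delta=0$ is the Barab\'asi--Albert model. We verify (A1) and (A2) for $\PA$ in Lemma \ref{le:PAexp}.

\subsection{Main results}

\begin{theorem}[The winner takes it all on expanders]\label{th:general}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{itemize}
\item[\rm(a)] If $\lambda>1$, then there is a single winner.
\item[\rm(b)] If $(G_n)$ is explosive, then there is a single winner also for $\lambda=1$.
\item[\rm(c)] Let $\lambda>1$. Then $\bar N_2\convp1$ if and only if $T(U_1,U_2)\convp\infty$.
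\end{itemize}
\end{theorem}

Thus unequal rates never allow coexistence on a sparse expander, and the slower type has a chance exactly when typical passage times do not diverge. Some assumption like (A2) is needed: on a discrete torus, both types take a positive fraction for every $\lambda$.

\begin{theorem}[Phase diagram for preferential attachment]\label{th:PA}
Let $G_n=\PA$.
\begin{itemize}
\item[\rm(a)] If $\delta<0$, then there is a single winner for every $\lambda\geq1$, and each type wins with probability bounded away from 0.
\item[\rm(b)] If $\delta=0$, then there is a single winner for every $\lambda\geq1$, and $\bar N_2\convp1$ for $\lambda>1$.
\item[\rm(c)] If $\delta>0$, then $\bar N_2\convp1$ for $\lambda>1$. For $\lambda=1$,
\[
\bar N_1\convd \frac{W_1}{W_1+W_2},
\]
where $W_1$ and $W_2$ are i.i.d.\ with values in $(0,\infty)$.
\end{itemize}
\end{theorem}

Part (c) is a consequence of the next theorem, in which we allow more general weights. The weights that define $T$ are now independent copies of a random variable $X\in(0,\infty)$ that is either non-lattice or identically 1. In the second case, $T$ is the graph distance. For $\delta>0$, define $\nu$, $\alpha$ and $t_n$ by
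\begin{equation}\label{eq:nu}
\begin{gathered}
\nu=\frac2\delta\Big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\Big),\\
\nu\,\E[\e^{-\alpha X}]=1,\qquad t_n=\frac1\alpha\Big(\log n+\frac32\log\log n\Big).
\end{gathered}
\end{equation}

\begin{theorem}[Limit law for distances]\label{th:dist}
Let $G_n=\PA$ with $\delta>0$. There are i.i.d.\ random variables $W_1,W_2,\ldots$ with values in $(0,\infty)$ such that the following holds. Fix $q\geq2$. For $1\leq i<j\leq q$, let $t_{ij}=t_{ij}(n)=t_n+O(1)$, with $t_{ij}$ an integer if $X\equiv1$. Then
\[
\PP\big(T(U_i,U_j)>t_{ij}\text{ for all }i<j\big)
=\E\Big[\exp\Big(-\sum_{i<j}W_iW_j\,\e^{\alpha(t_{ij}-t_n)}\Big)\Big]+o(1).
\]
\end{theorem}

\begin{remark}[The limiting variables]
For non-lattice weights, the theorem says that, jointly over all pairs,
\begin{equation}\label{eq:gumbel}
\alpha T(U_i,U_j)-\log n-\tfrac32\log\log n\ \convd\ \log E_{ij}-\log W_i-\log W_j,
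\end{equation}
where the $E_{ij}$ are i.i.d.\ Exp(1) and independent of the $W_i$. For $X\equiv1$, it shows that the graph distance is tight around $\log_\nu n+\frac32\log_\nu\log n$. The variable $W_i$ is a constant multiple of the limit of the martingale \eqref{eq:M} on the local limit of the graph.
\end{remark}

We describe the mechanisms behind these results. Once a positive fraction of an expander is infected, every place where an explosion could occur is infected almost at once. A type that is still microscopic at that moment has no way left to become macroscopic in bounded time. Coexistence after a sudden takeoff therefore needs both types to take off simultaneously, and the randomness of the very first step makes this unlikely. Together with a triangle inequality argument for diverging distances, this gives Theorem \ref{th:general}.

In the Barab\'asi--Albert model there is no explosion. Instead, almost all pairs of vertices are joined by a nearly optimal path through the oldest vertex, and the type that arrives there first wins.

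For $\delta>0$, the logarithms of the vertex labels along a path form a centered random walk. This walk must stay below $\log n$, since no vertex is born after time $n$. A walk that starts and ends near such a barrier pays a factor $k^{-3/2}$ over $k$ steps. The expected number of paths with $k$ edges between two typical vertices is therefore of order $\nu^kk^{-3/2}/n$, which explains the second term of $t_n$.

\subsection{Related work and open problems}

H\"aggstr\"om and Pemantle \cite{HP1} introduced the competition model on the lattice and conjectured that unequal rates exclude coexistence. They proved this for all but countably many rates \cite{HP2}, and Amir, Elboim and Kozma \cite{AEK} recently proved the planar conjecture. Theorem \ref{th:general}(a) is the corresponding statement for finite expanders.

Earlier results on sparse finite graphs concern the configuration model. Besides \cite{DH}, regular graphs are treated in \cite{ADMP}, finite variance degrees in \cite{ADJ}, infinite mean degrees in \cite{DHS}, and general explosive passage times in \cite{H23}. The idea of replacing a random graph model by large-set expansion appears in work of Alimohammadi, Borgs and Saberi \cite{ABS} on percolation.

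For preferential attachment with $\delta<0$, weighted distances were found by Jorritsma and Komj\'athy \cite{JK}. Proposition \ref{prop:hub}(a) below is essentially contained in their work, and we include a short proof for our version of the model. For $\delta>0$, Dommers, van der Hofstad and Hooghiemstra \cite{DHH} showed that graph distances are of order $\log n$. Hazra, van der Hofstad and Ray \cite{HHR} proved large-set expansion and identified $1/\nu$ as the percolation threshold. Van der Hofstad and Zhu \cite{HZ} then proved that the typical graph distance is $(1+o(1))\log_\nu n$. To our knowledge, this was the most precise result available.

On the configuration model with finite variance degrees, the analogue of \eqref{eq:gumbel} is due to Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH}, and it has no $\log\log n$ term. Poisson approximation for the number of short paths is used on Erd\H{o}s--R\'enyi graphs in \cite{DSS}. Dereich and M\"orters \cite{DM} described neighborhoods in preferential attachment graphs by a killed branching random walk. Barriers that control a second moment, and a coefficient $\frac32$ that comes from a ballot estimate, are familiar from Bramson's work \cite{Br}.

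We do not estimate the size of the losing type beyond $o(n)$. For $\delta<0$, we expect it to be tight, as in \cite{DH}. It also remains open to characterize the expanders on which equal rates lead to coexistence, and to treat spatial scale-free graphs for which (A2) fails.

\section{Preliminaries}\label{sec:prel}

This section collects basic facts about the competition and about $\PA$. The three theorems are proved in Sections \ref{sec:general}, \ref{sec:PA} and \ref{sec:dist}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\paragraph{Coupling to one-type first passage percolation.}
An edge can only be used by the type that first reaches one of its endpoints. As in \cite{DH}, we may therefore use a single Exp(1) weight $X(e)$ per edge, with crossing time $X(e)$ for type 1 and $X(e)/\lambda$ for type 2. If a set $A$ is infected at time 0, then $v$ is infected by time $T(v,A)$. At a stopping time, the process can be restarted with fresh weights. We ignore the event $U_1=U_2$, which has probability $1/n$.

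Let $\sigma_i(\zeta)\leq\infty$ be the first time at which type $i$ holds at least $\zeta n$ vertices. Let $\sigma(\zeta)$ be the corresponding time for the two types together.

\begin{lemma}[Two facts valid on all graphs]\label{le:basic}\leavevmode
\begin{itemize}
\item[\rm(a)] If type 1 infects $w$, then $T(U_1,w)\leq T(U_2,w)-\frac12(1-1/\lambda)\,T(U_1,U_2)$.
\item[\rm(b)] Let $\zeta n>1$ and $h>0$. Given $G_n$, $U_1$ and $U_2$, the probability that $\sigma_1(\zeta)$ and $\sigma_2(\zeta)$ are finite and differ by at most $h$ is at most $2h\lambda\deg(U_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $z$ be the first type 1 vertex on the optimal path from $U_2$ to $w$. Type 2 attempts to infect $z$ by time $T(U_2,z)/\lambda$, so $T(U_1,z)\leq T(U_2,z)/\lambda$. Hence $T(U_1,U_2)\leq2T(U_2,z)$ and $T(U_1,w)\leq T(U_2,w)-(1-1/\lambda)T(U_2,z)$.

For (b), write the weights of the edges at $U_2$ as $\lambda D+X'(e)$, where $\lambda D$ is their minimum. Then $D$ is independent of the $X'(e)$ and of all other weights, and its density is at most $\lambda\deg(U_2)$. It acts as a delay for type 2.

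Decrease $D$ by $y$, keeping the rest fixed. Then type 2 takes each of its former vertices no later than before, and type 1 takes no vertex earlier than before, where never counts as time $\infty$. Indeed, the first violation of either statement would require the vertex to be blocked by an earlier violation of the other. Following the infection paths of type 2, we see that it is in fact earlier by at least $y$. So $\sigma_2(\zeta)-\sigma_1(\zeta)$ decreases by at least $y$, and the relevant values of $D$ lie in an interval of length $2h$.
\end{proof}

\paragraph{The P\'olya representation.}
Put $\beta=m+\delta$, $\theta=2m+\delta$ and $\chi=\beta/\theta$. Let $\Gamma_j$, $j\geq1$, and $\Gamma_j'$, $j\geq2$, be independent gamma variables with shapes $\beta$ and $(2j-3)m+(j-1)\delta$. We call these variables the \emph{environment}. Set $\psi_1=1$ and $\psi_j=\Gamma_j/(\Gamma_j+\Gamma_j')$ for $j\geq2$.

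The graph $\PA$ can be generated as follows; see \cite{BBCS} and \cite[Chapter 5]{H2}. Given the environment, all half-edges are independent, and each of the $m$ half-edges of $k\geq2$ attaches to $j<k$ with probability
\[
\pi_{kj}=\psi_j\prod_{j<i<k}(1-\psi_i).
\]
We put $\pi_{kj}=0$ for $j\geq k$. For $j<k$, define $\vep_{kj}$ by
\begin{equation}\label{eq:pi}
\pi_{kj}=\theta^{-1}\,\Gamma_j\,j^{\chi-1}k^{-\chi}\,\e^{\vep_{kj}}.
\end{equation}

By Chernoff's bound and Doob's inequality, the following hold outside an event of probability $C\e^{-j^c}$. For all $i\geq j$, we have $\Gamma_i\leq i^{1/100}$ and $|\Gamma_i'-\theta i|\leq i^{3/5}$. For all $k$, we have $|\sum_{j<i<k}(\Gamma_i-\beta)/i|\leq j^{-2/5}$. Since $-\log(1-\psi_i)=\log(1+\Gamma_i/\Gamma_i')$, these bounds give $\sup_k|\vep_{kj}|=O(j^{-0.39})$. Consequently, almost surely there is $C_0<\infty$ with
\begin{equation}\label{eq:as}
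|\vep_{kj}|\leq C_0j^{-1/3}\quad\text{and}\quad\Gamma_j\leq C_0\log(j+1)\qquad\text{for all }j<k.
\end{equation}
Moreover, the event
\[
\Gn=\big\{|\vep_{kj}|\leq n^{-1/6}\text{ for all }k>j\geq\sqrt n,\ \ \Gamma_j\leq n^{1/100}\text{ for all }j\leq n\big\}
\]
has probability at least $1-C\e^{-n^c}$.

To \emph{explore} a vertex means to reveal all its edges and their weights. Suppose that a set of vertices has been explored adaptively. Given the environment, the unrevealed half-edges are then still independent, and each is conditioned not to attach to that set.

\paragraph{The local limit.}
The \emph{position} of vertex $v$ is $x(v)=\log((n+1)/v)$. In the \emph{P\'olya point tree}, every individual has a position $x>0$. Every individual other than the root also has a sign $s$, which is $+$ if its position exceeds that of its parent and $-$ otherwise. An individual $(x,s)$ has $m-\indic{s=-}$ children at independent positions $x+\mathrm{Exp}(\chi)$. Its other children form a Poisson process on $(0,x)$ with intensity
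\[
\Gamma\,(1-\chi)\,\e^{(1-\chi)(x-y)}\,dy,
\]
where $\Gamma$ is an independent gamma variable with shape $\beta+\indic{s=+}$. The root has an Exp(1) position and reproduces in the same way, with both indicators equal to 0.

For fixed $q$ and $r$, the $r$-neighborhoods of $U_1,\ldots,U_q$, marked by their positions, converge jointly in distribution to the first $r$ generations of $q$ independent P\'olya point trees; see \cite{BBCS,GHHR} and \cite[Chapter 5]{H2}.

\begin{lemma}[Preferential attachment graphs expand]\label{le:PAexp}
The graph $\PA$ satisfies \textup{(A1)} and \textup{(A2)}.
\end{lemma}

\begin{proof}
The root of the P\'olya point tree has mean degree $2m$, which is also the limit of the average degree. So $\deg(U)$ is uniformly integrable and the empirical degree distribution converges together with its mean. This gives (A1).

Large-set expansion is proved in \cite{HHR}; here is a short argument. Condition on the environment. For a set $A$ and a vertex $k\geq2$, let $u_k$ be the sum of $\pi_{kj}$ over all $j$ on the same side of the cut $(A,A^c)$ as $k$. Suppose that $\vep n\leq|A|\leq(1-\vep)n$. We have $\pi_{kj}\geq c\Gamma_j/n$ for $j<k$, and all but $\vep n/2$ of the $\Gamma_j$ are bounded away from 0. Hence $\sum_k(1-u_k)\geq c_1n$ for some $c_1>0$.

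Let $e(A)$ be the number of edges leaving $A$, and let $z\in(0,1)$. Since $m\geq2$,
\[
\E[z^{e(A)}]\leq\prod_k(u_k+z)^2\leq\e^{(z-c_1)n}\prod_k(u_k+z).
\]
Sum the last product over all sets $A$, by summing over the side of $n$, then of $n-1$, and so on. The result is $2(1+2z)^{n-1}$. With $z=c_1/6$, the probability that some set of the given size has $e(A)\leq c_2n$ is therefore at most $2z^{-c_2n}\e^{-c_1n/2}$. This tends to 0 for small $c_2$.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{sec:general}

Each estimate in this section uses (A1) and (A2) for finitely many values of $\vep$. We condition on a graph that satisfies these instances, and take $n$ large. The assumptions enter through three immediate consequences.
\begin{itemize}
\item[(F1)] For all $R$ and $\vep$ there is $\zeta>0$ such that the $R$-neighborhood of any set of at most $\zeta n$ vertices has at most $\vep n$ vertices.
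\item[(F2)] For every $R$, the size of the $R$-neighborhood of $U$ is tight. So is $\deg(U)$.
\item[(F3)] For every $\zeta>0$, the variable $T(U,A)$ is tight, uniformly over sets $A$ with $|A|\geq\zeta n$.
\end{itemize}
Here (F1) follows by iterating (A1), and (F2) by applying (F1) to the vertices of large degree. Property (F3) follows from (A2).

The main step is to show that a takeoff of bounded duration rules out coexistence.

\begin{prop}[No coexistence after a sudden takeoff]\label{prop:takeoff}
For all $\lambda\geq1$, $\eta\in(0,1)$ and $t<\infty$,
\[
\lim_{\zeta\to0}\ \limsup_{n\to\infty}\ \PP\big(\bar N_1\wedge\bar N_2>\eta,\ \ \sigma(1-\eta/2)-\sigma(\zeta)\leq t\big)=0.
\]
\end{prop}

The proposition rests on the following lemma. It says that a long path of bounded weight must pass very close to any given set of positive density.

\begin{lemma}[Explosive paths are intercepted]\label{le:seal}
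For all $\zeta,h,t,\vep>0$ there is $\ell$ such that the following holds for every set $A$ with $|A|\geq\zeta n$. With probability at least $1-\vep$, every self-avoiding path from $U$ with $\ell$ edges and weight at most $t$ contains a vertex $v$ with $T(v,A)\leq h$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:general}]
We begin with (b). Given $\vep$, choose $t$ such that $\limsup_n\PP(|B(U,t)|<K)<\vep$ for all $K$. Fix $\zeta$, and take $\ell$ from Lemma \ref{le:seal} with $h=1$. By (F2), with probability at least $1-2\vep$ the ball $B(U,t)$ is not contained in the $\ell$-neighborhood of $U$. In that case there is a path from $U$ with $\ell$ edges and weight at most $t$. Hence $\PP(T(U,A)>t+1)\leq3\vep$ whenever $|A|\geq\zeta n$. Restarting at $\sigma(\zeta)$ and using Markov's inequality, we get
\[
\PP\big(\sigma(1-\eta/2)-\sigma(\zeta)>t+1\big)\leq6\vep/\eta.
\]
Since $t$ does not depend on $\zeta$, Proposition \ref{prop:takeoff} gives (b).

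For (a), grow the ball around a vertex $u$ until it has at least $\zeta n$ vertices. The probability that $U$ was reached strictly earlier is at most $\zeta$. By (F3), the remaining time needed to reach $U$ is tight. It follows that the differences between $T(U_1,U_2)$, $T(U_1,U_3)$ and $T(U_2,U_3)$ are tight. For $\lambda>1$, Lemma \ref{le:basic}(a) with $w=U_3$ then yields
\begin{equation}\label{eq:far}
\lim_{t\to\infty}\limsup_{n\to\infty}\E\big[\bar N_1\indic{T(U_1,U_2)>t}\big]=0.
\end{equation}
On the event $T(U_1,U_2)\leq t$, the variable $T(U_1,U_3)$ is tight, and hence so is $\sigma(1-\eta/2)$. Proposition \ref{prop:takeoff} excludes coexistence on this event. This proves (a).

One direction of (c) is contained in \eqref{eq:far}. For the other, suppose that $\PP(T(U_1,U_2)\leq t)\geq2c$ along a subsequence. Then $|B(U_1,t)|\geq cn$ with probability at least $c$. The graph has linearly many pairwise non-adjacent vertices of bounded degree. So, whp, at a positive fraction of the vertices all incident weights exceed $\lambda t$. If $U_2$ is such a vertex, then type 1 takes all of $B(U_1,t)$. As $U_2$ is independent of $U_1$ and of the weights, $\bar N_1\geq c$ with probability bounded away from 0 along the subsequence.
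\end{proof}

It remains to prove the lemma and the proposition.

\begin{proof}[Proof of Lemma \ref{le:seal}]
Let $\mathcal E_K=\{v\colon |B(v,h/3)|\geq K,\ T(v,A)>h\}$. We first show that $\PP(U\in\mathcal E_K)$ can be made arbitrarily small, uniformly in $A$, by taking $K$ large.

Let $S$ be the set of vertices that are within graph distance $R$ of $A$ and have at most $M$ vertices in their $2R$-neighborhood. By (A2) and (F2), we can choose $R$ and then $M$ so that $\PP(U\notin S)$ is small.

Fix a large integer $L$. Consider the vertices $v\in S$ with $|B(v,h/3)|\geq K$ and $|B(v,2h/3)\cap S|<L$. By the triangle inequality, no vertex lies in more than $L$ of their balls $B(v,h/3)$. So there are at most $Ln/K$ such vertices.

Next, grow the ball around $U$ until it contains $L$ vertices of $S$. At least $L/M$ of these have pairwise disjoint $R$-neighborhoods, and hence disjoint paths to $A$ with at most $R$ edges. Restarting with fresh weights shows that
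\[
\PP\big(|B(U,2h/3)\cap S|\geq L,\ T(U,A)>h\big)\leq(1-c)^{L/M},
\]
where $c>0$ depends only on $R$ and $h$. Taking first $L$ and then $K$ large proves the claim about $\mathcal E_K$.

Now fix an integer $J\geq3t/h$ and put $\ell_0=0$. Given $\ell_j$, use the claim, Markov's inequality and (F1) to choose $K_j$ such that $U$ is within graph distance $\ell_j$ of $\mathcal E_{K_j}$ with probability at most $\vep/J$. Put $\ell_{j+1}=\ell_j+K_j$ and $\ell=\ell_J$.

Suppose that none of these $J$ events occurs. Let $v_0=U,v_1,\ldots,v_\ell$ be a self-avoiding path with $T(v_i,A)>h$ for all $i$. For each $j<J$ we have $|B(v_{\ell_j},h/3)|<K_j$, so the $K_j$ edges that follow $v_{\ell_j}$ weigh more than $h/3$. The whole path therefore weighs more than $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:takeoff}]
We first show that any head start is decisive. For all $\zeta,h,\vep>0$ there is $\zeta'\in(0,\zeta)$ such that
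\begin{equation}\label{eq:head}
\PP\big(\sigma_1(\zeta)+h<\sigma_2(\zeta'),\ \bar N_2>\eta\big)\leq\vep,
\end{equation}
and the same holds with the types interchanged.

Restart the process at time $\sigma_1(\zeta)$, and let $A$ be the infected set at that time. Fix $\vep'>0$. By (F3), there is $t'$ such that $T(U,A)\leq t'$ with probability at least $1-\vep'$. In that case, the infection path from $A$ to $U$ has weight at most $\lambda t'$. Apply Lemma \ref{le:seal} to this path, read backwards from $U$. For some $\ell$, with probability at least $1-2\vep'$, the vertex $U$ receives the type of a vertex that is within graph distance $\ell$ and is infected by time $\sigma_1(\zeta)+h$.

If $\sigma_1(\zeta)+h<\sigma_2(\zeta')$, then fewer than $\zeta'n$ vertices have type 2 at that time. By (F1), their $\ell$-neighborhood has at most $\vep'n$ vertices when $\zeta'$ is small. The probability in \eqref{eq:head} is thus at most $3\vep'/\eta$. The argument is the same with the types interchanged.

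Now fix $\vep$. By Lemma \ref{le:basic}(b) and (F2), choose $h$ such that, for every $\zeta$, the probability that $\sigma_1(\zeta)$ and $\sigma_2(\zeta)$ are finite and within $2h$ of each other is at most $\vep$. Take an integer $J\geq2t/(h\vep)$. Put $\zeta_0=\eta/2$ and $\zeta_{j+1}=\zeta_j'$, as given by \eqref{eq:head}.

Let $E$ be the event in the proposition with $\zeta=\zeta_J$. On $E$, all the times $\sigma_i(\zeta_j)$ with $j\leq J$ lie in the interval $[\sigma(\zeta_J),\sigma(1-\eta/2)]$, which has length at most $t$. So there are at most $2t/h$ indices $j<J$ for which
\[
\max_{i=1,2}\big(\sigma_i(\zeta_j)-\sigma_i(\zeta_{j+1})\big)>h.
\]
Hence, for some $j$, the probability that $E$ and this inequality both hold is at most $\vep$. On the rest of $E$, the two versions of \eqref{eq:head} give $|\sigma_1(\zeta_j)-\sigma_2(\zeta_j)|\leq2h$, except with probability $2\vep$. Therefore $\PP(E)\leq4\vep$. The event only shrinks when $\zeta$ decreases, so the proof is complete.
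\end{proof}

\section{Proof of Theorem \ref{th:PA}}\label{sec:PA}

For $\delta>0$ we use Theorem \ref{th:dist}, which is proved in the next section. For $\delta\leq0$ we need the following information on passage times to the oldest vertex, which is vertex 1.

\begin{prop}[Passage times to the oldest vertex]\label{prop:hub}\leavevmode
\begin{itemize}
\item[\rm(a)] If $\delta<0$, then $T(U,1)$ is tight.
\item[\rm(b)] If $\delta=0$, then $T(U,1)\convp\infty$.
\item[\rm(c)] If $\delta=0$, then $T(U_1,1)+T(U_2,1)-T(U_1,U_2)\convp0$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:PA}]
Theorem \ref{th:general} applies by Lemma \ref{le:PAexp}. If $\delta<0$, then $T(U_1,U_2)$ is tight, which implies explosion. So there is a single winner for every $\lambda$. Theorem \ref{th:general}(c), applied along subsequences, shows that the slower type wins with probability bounded away from 0. The argument given there works for the faster type as well, and for $\lambda=1$ we use symmetry.

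If $\delta\geq0$, then $T(U_1,U_2)\convp\infty$ by Proposition \ref{prop:hub} and Theorem \ref{th:dist}. Hence $\bar N_2\convp1$ for $\lambda>1$. Only the case $\lambda=1$ remains. There, type 1 takes $w$ exactly when $T(U_1,w)<T(U_2,w)$.

Let $\delta=0$ and $\Delta=T(U_2,1)-T(U_1,1)$. By Proposition \ref{prop:hub}(c),
\[
T(U_2,U_3)-T(U_1,U_3)-\Delta\convp0.
\]
Let $D$ be the smallest weight at $U_2$. If the optimal path from $U_1$ to 1 visits $U_2$, then $|\Delta|\geq D$. Otherwise, $\Delta$ is the difference between $T(U_2,1)$ and the passage time from $U_1$ to 1 avoiding $U_2$. This difference is $D$ plus a variable independent of $D$. Given the graph and $U_2\neq1$, the probability that $|\Delta|\leq h$ is therefore at most $3h\deg(U_2)$. So, whp, the type of $U_3$ is given by the sign of $\Delta$, and there is a single winner.

Finally, let $\delta>0$. By \eqref{eq:gumbel}, for every integer $k\geq1$,
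\[
\E[\bar N_1^k]=\PP\big(T(U_1,U_j)<T(U_2,U_j)\text{ for }3\leq j\leq k+2\big)\to\E\Big[\Big(\frac{W_1}{W_1+W_2}\Big)^k\Big].\qedhere
\]
\end{proof}

We turn to Proposition \ref{prop:hub}. In the proofs of (a) and (c), we condition on the environment and let constants depend on it. Call $k$ \emph{young} if $k>n/2$. If $k$ is young and $j<k$, then \eqref{eq:pi} and \eqref{eq:as} show that $\pi_{kj}$ is within constant factors of
\[
\phi_j=\Gamma_j\,j^{\chi-1}n^{-\chi}.
\]
To \emph{probe} $j$ means to reveal which young vertices attach their first half-edge to $j$, and the weights of these edges. Probing gives no information about second half-edges.

\begin{proof}[Proof of Proposition \ref{prop:hub}(a)]
Call $j$ \emph{heavy} if $\Gamma_j\geq\Gamma_1$. By the strong law of large numbers, the sum of $\Gamma_jj^{\chi-1}$ over heavy $j\leq J$ is at least $cJ^\chi$ for all $J\geq1$. Fix a large $z_0$, and follow first half-edges from $U$. Each step ends at a heavy vertex $j\leq n/z_0$ with probability at least $cz_0^{-\chi}$. So such a vertex is reached along a path of tight weight.

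Suppose that we are at a heavy vertex $j>1$ with $z=n/j\geq z_0$. Probe $j$, and reveal the second half-edges of the young vertices found. We look for one that attaches to a heavy vertex $j'\leq\max(1,nz^{-1-\eta})$, with both weights at most $z^{-\eta}$. Whp, only $o(n)$ young vertices are used in the whole construction. The number of successes is thus a sum of independent indicators with mean at least
\[
c\,z^{1-\chi}\cdot z^{-(1+\eta)\chi}\cdot z^{-2\eta}\geq cz^\eta,
\]
provided that $\eta$ is small. Here we used $\chi<1/2$.

The step fails with probability at most $\e^{-cz^\eta}$. Otherwise it costs at most $2z^{-\eta}$, and it either ends at vertex 1 or replaces $z$ by at least $z^{1+\eta}$. The sum of the costs and the sum of the failure probabilities are both small when $z_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hub}(b)]
Restrict to the event that \eqref{eq:as} holds with a fixed $C_0$. Since $\chi=1/2$, the expected number of paths through distinct vertices $v_0,\ldots,v_k$ is then at most $C^k(v_0v_k)^{-1/2}\prod_{0<i<k}v_i^{-1}$. A given set of $k$ edges weighs at most $t$ with probability at most $t^k/k!$.

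Fix $t$, a small $h>0$ and an integer $J>t/h$. Let $y_0$ be large and put $y_{j+1}=y_j^2$. Suppose that $x(U)\leq y_0$, and that some path from $U$ to 1 weighs at most $t$. Then, for some $j<J$, this path spends weight at most $h$ between its first vertex with position above $y_j$ and its first vertex with position above $y_{j+1}$. Stop the path at the latter vertex.

The sum of $1/v$ over vertices with $x(v)\leq y$ is at most $2y$. The sum of $v^{-1/2}$ over vertices with $x(v)>y$ is at most $C\sqrt n\,\e^{-y/2}$. The expected number of stopped paths is therefore at most
\[
C\e^{(y_0-y_{j+1})/2}\sum_{k,l\geq0}\frac{(Cty_j)^k}{k!}\,\frac{(Chy_{j+1})^l}{l!}
=C\exp\Big(\frac{y_0}2+Cty_j+Chy_{j+1}-\frac{y_{j+1}}2\Big).
\]
For $h=1/(4C)$, the sum over $j<J$ tends to 0 as $y_0\to\infty$.
\end{proof}

For part (c), put $L=\log n$ and $h=L^{-1/3}$. We first grow a large set around vertex 1.

\begin{lemma}[Many vertices are close to vertex 1]\label{le:grow}
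Let $\delta=0$. Whp, one can reveal a set $Y$ of at least $\sqrt nL^{20}$ vertices $k>(1-L^{-4})n$ with $T(k,1)\leq Ch\log L$, without revealing anything about their second half-edges.
\end{lemma}

\begin{proof}
Call an edge \emph{light} if its weight is at most $h$. Put $n_i=2^i\lceil\sqrt n/L\rceil$. Probing vertex 1 whp gives a set $Y_0$ of $n_0$ young vertices joined to it by light edges.

Suppose that $Y_i$ has size $n_i=n^{1/2+o(1)}$. Reveal its second half-edges. Let $H_i$ be the set of unprobed vertices $j\in[\sqrt n,n/2]$ to which they attach by light edges. On this range,
\[
\max_j\phi_j\leq n^{-3/4+o(1)}\qquad\text{and}\qquad\sum_j\phi_j^2\asymp L/n.
\]
The second estimate remains true without the vertices already probed, because their total $\phi$-mass is $n^{-1/2+o(1)}$ by induction. The events $\{j\in H_i\}$ are negatively correlated and have probabilities of order $n_ih\phi_j$. By Chebyshev's inequality, $\sum_{j\in H_i}\phi_j\asymp n_ihL/n$ with probability $1-O(n^{-c})$.

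Now probe $H_i$. Only $o(n)$ young vertices have been found so far. So, with probability $1-O(n^{-c})$, at least $cn_ih^2L=cn_iL^{1/3}$ new young vertices are joined to $H_i$ by light edges. Keep $n_{i+1}$ of them as $Y_{i+1}$.

After $O(\log L)$ rounds, $n_i\geq\sqrt nL^{24}$. In the next round, keep only vertices $k>(1-L^{-4})n$. By the same estimate, there are at least $cn_iL^{1/3-4}\geq\sqrt nL^{20}$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hub}(c)]
The \emph{mass} of a vertex set is the sum of $v^{-1/2}$ over its vertices. List the vertices in order of their passage time from $U$. Let $A(U)$ be the shortest initial segment of the list with mass at least $L^{-10}$, and let $r(U)$ be the passage time to its last vertex. Explore all vertices of $A(U)$ but the last, in this order. Let $\bar A(U)\supseteq A(U)$ consist of $U$ and all vertices revealed.

As long as the explored mass is at most $2L^{-10}$, the conditioning on unrevealed half-edges changes their attachment probabilities by at most a factor 2. Exploring $v$ thus reveals a new edge to $j$ with probability at most $CL(vj)^{-1/2}$. Hence
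\begin{equation}\label{eq:Abar}
\PP\big(j\in\bar A(U)\setminus\{U\}\big)\leq CL^{-9}j^{-1/2}.
\end{equation}
It follows that, whp, $\bar A(U_1)$ has mass at most $L^{-7}$, and hence at most $\sqrt n$ vertices. By the same bound on new edges, a subsequent exploration from $U_2$ whp reveals no vertex of $\bar A(U_1)$. So $\bar A(U_1)$ and $\bar A(U_2)$ are disjoint, which gives $T(U_1,U_2)\geq r(U_1)+r(U_2)$. By the triangle inequality, it now suffices to prove that, whp,
\begin{equation}\label{eq:r}
T(U,1)\leq r(U)+Ch\log L.
\end{equation}

Call $j$ \emph{poor} if $\Gamma_j\leq L^{-4}$ or $j>(1-L^{-4})n$. By Markov's inequality, the environment whp satisfies $\sum_{j\text{ poor}}1/j\leq3L^{-4}$. By \eqref{eq:Abar}, the poor vertices of $A(U)$ then have expected mass $O(L^{-13})$. So, whp, the other vertices of $A(U)$ have mass at least $L^{-10}/2$.

To prove \eqref{eq:r}, reveal the graph in a different order. First find the set $Y$ of Lemma \ref{le:grow}, and then explore $A(U)$ in order. The bound \eqref{eq:r} holds if $A(U)$ meets $Y$. It also holds if the second half-edge of some $k\in Y$ attaches to $A(U)$ by a light edge.

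The probability that the first $\lceil L\rceil$ such half-edges to be revealed are all not light tends to 0. Before that many have been revealed, at least $|Y|/2$ remain. Exploring a vertex $v$ that is not poor then fails to produce a light one with conditional probability at most
\[
\exp(-c|Y|h\phi_v)\leq\exp(-cL^{15}v^{-1/2}).
\]
The probability of failing throughout a mass $L^{-10}/2$ is at most $\e^{-cL^5}$. This proves \eqref{eq:r}.
\end{proof}

\section{Proof of Theorem \ref{th:dist}}\label{sec:dist}

In this section $\delta>0$, so that $a=\chi-\frac12=\delta/(2\theta)$ is positive. We condition on neighborhoods of $U_1,\ldots,U_q$ and count the paths between their boundaries. We first introduce the random walks that describe these paths.

\paragraph{Positions along a path.}
Put
\[
b_+=\sqrt{m(\beta+1)},\qquad b_-=\sqrt{(m-1)\beta},\qquad p=\frac{m\beta}{m\beta+b_+b_-}\in(\tfrac12,1),\qquad\bar p=1-p.
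\]
For signs $s$ and $s'$, let $P(s,s')$ equal $p$ if $s=s'$ and $\bar p$ otherwise. Put also $\omega(s,+)=(m-\indic{s=-})\beta$ and $\omega(s,-)=m(\beta+\indic{s=+})$. In the P\'olya point tree, the children of $(x,s)$ have mean density
\[
\theta^{-1}\omega(s,s')\,\e^{(x-y)/2}\e^{-a|y-x|},\qquad y>0,
\]
where $s'$ is the sign of $y-x$. By \eqref{eq:nu},
\begin{equation}\label{eq:omega}
\theta^{-1}\omega(s,s')=\nu\,a\,P(s,s')\,b_s/b_{s'}.
\end{equation}

Let $(s_l)$ be a Markov chain with transition matrix $P$. Let $x_l=x_{l-1}+s_lE_l$, where the $E_l$ are independent Exp($a$) variables. Define
\[
\kappa=\frac1{a\bar p},\qquad h(x,s)=x+\kappa P(s,+),\qquad H(x,s)=b_s\,\e^{x/2}h(x,s).
\]
A direct calculation shows that $h(x_l,s_l)$ is a martingale. Its increments have uniformly exponential tails, so for all small $\eta>0$,
\begin{equation}\label{eq:mgf}
\E\Big[\exp\Big(\eta\max_{l\leq k}|x_l-x_0|\Big)\Big]\leq C\e^{C\eta^2k}.
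\end{equation}
When the walk first enters $(-\infty,0]$, its overshoot is Exp($a$), and $h$ has mean $-1/a+\kappa\bar p=0$ there. So $h$ is also harmonic for the walk killed at that time.

For distinct $x,y>0$, define
\begin{equation}\label{eq:g}
g_k(x,s;y,s')=\int_{(0,\infty)^{k-1}}P(s_k,-s')\prod_{l=1}^kP(s_{l-1},s_l)\,a\e^{-a|x_l-x_{l-1}|}\ dx_1\cdots dx_{k-1}.
\end{equation}
Here $(x_0,s_0)=(x,s)$, $x_k=y$, and $s_l$ is the sign of $x_l-x_{l-1}$. We have $g_k\leq a$. Reversing the path shows that $g_k$ is symmetric in $(x,s)$ and $(y,s')$.

\begin{lemma}[Ballot estimate]\label{le:ballot}
With $c_*=a^3\bar p^{\,3/2}/\sqrt{2\pi}$, uniformly in all arguments,
\[
g_k(x,s;y,s')=c_*\,h(x,s)h(y,s')\,k^{-3/2}+O\big((1+x+y)^3k^{-2}\big).
\]
\end{lemma}

\paragraph{Weights along a path.}
Let $S_k$ be a sum of $k$ independent copies of $X$. Let $\widetilde S_k$ be a random walk, independent of $(x_l,s_l)$, with step law $\nu\e^{-\alpha x}\PP(X\in dx)$. Its steps have exponential moments, and we write $\mu$ for their mean. Then
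\begin{equation}\label{eq:tilt}
\nu^k\,\PP(S_k\leq t)=\e^{\alpha t}\,\E\big[\e^{-\alpha(t-\widetilde S_k)};\ \widetilde S_k\leq t\big]\leq\e^{\alpha t}.
\end{equation}
By Chernoff's bound, for each $\eta>0$ there are $c,C>0$ such that
\begin{equation}\label{eq:ld}
\nu^k\,\PP(S_k\leq t)\leq C\e^{\alpha t-c\max(k,t)}\qquad\text{if }|k\mu-t|\geq\eta t.
\end{equation}
By the key renewal theorem, the sum over $k$ of the expectations in \eqref{eq:tilt} has a positive finite limit as $t\to\infty$, along the integers if $X\equiv1$. Hence there is $c_X>0$ with
\begin{equation}\label{eq:Phi}
\Phi(t):=\sum_{k\geq1}k^{-3/2}\nu^k\,\PP(S_k\leq t)=(c_X+o(1))\,t^{-3/2}\e^{\alpha t}.
\end{equation}
The centering $t_n$ is chosen so that $\Phi(t_n)$ is of order $n$. We put $c_0=c_*c_X\alpha^{3/2}/(pb_+b_-)$.

\paragraph{The martingale.}
Give the edges of the P\'olya point tree independent weights distributed as $X$. Write $d(u)$ for the weight of the path from the root to $u$. For $r\geq1$, define
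\begin{equation}\label{eq:M}
w_u=\e^{-\alpha d(u)}H(x(u),s(u)),\qquad M_r=\sum_{u\text{ in generation }r}w_u.
\end{equation}
Call an individual $u$ in generation $r$ \emph{regular} if $x(u)\leq r^{2/3}$ and $\mu r/2\leq d(u)\leq2\mu r$.

\begin{lemma}[The martingale limit is positive]\label{le:mart}
Almost surely, $M_r\to M_\infty\in(0,\infty)$. The contribution of irregular individuals to $M_r$ tends to 0 in probability.
\end{lemma}

\begin{lemma}[Short paths avoid old vertices]\label{le:old}
Let $t=t_n+O(1)$. Whp, no self-avoiding path from $U_1$ to $U_2$ of weight at most $t$ visits a vertex smaller than $\sqrt n$.
\end{lemma}

\paragraph{Connections between neighborhoods.}
Explore all vertices at graph distance less than $r$ from $U_1,\ldots,U_q$. Let $F$ be the weighted subgraph that is revealed. Call $F$ \emph{$L$-tame} if it consists of $q$ disjoint trees, has at most $L$ vertices, and satisfies $x(v)\leq L$ and $d(v)\leq L$ throughout. For fixed $r$, local convergence and (F2) show that $F$ is $L$-tame with probability tending to 1 as $n\to\infty$ and then $L\to\infty$.

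Let $\partial_i$ be generation $r$ of the tree rooted at $U_i$. We call its elements \emph{boundary vertices}, and define their signs, the numbers $w_u$ and regularity as above. Put $M^{(i)}=\sum_{u\in\partial_i}w_u$ and $M=\sum_iM^{(i)}$. Let $M^{\rm irr}$ be the contribution of irregular vertices to $M$.

A \emph{connection} is a self-avoiding path between two boundary vertices whose interior vertices lie outside $F$ and are at least $\sqrt n$. Paths that use different half-edges are counted separately. A connection from $u\in\partial_i$ to $u'\in\partial_j$, with $i<j$, is \emph{short} if its weight is at most $t_{ij}-d(u)-d(u')$.

\begin{prop}[Poisson approximation]\label{prop:poisson}
Fix a large $r$ and any $L$. Uniformly over $L$-tame $F$, as $n\to\infty$,
\begin{multline*}
\Big|\PP(\text{no connection is short}\mid F)-\exp\Big(-c_0\sum_{i<j}M^{(i)}M^{(j)}\e^{\alpha(t_{ij}-t_n)}\Big)\Big|\\
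\leq CMM^{\rm irr}+C(1+M)^3\e^{-cr^{3/4}}+o(1),
\end{multline*}
where $c$ and $C$ do not depend on $r$ or $L$. Moreover, given $F$, whp every connection weighs more than $2t_n/3$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:dist}]
Suppose that $F$ is tame. By Lemma \ref{le:old}, whp every self-avoiding path from $U_i$ to $U_j$ of weight at most $t_{ij}$ consists of edges of $F$ and of connections. By the last statement of Proposition \ref{prop:poisson}, whp it contains only one connection. So, up to an event of vanishing probability, $T(U_i,U_j)>t_{ij}$ for all $i<j$ exactly when no connection is short.

Take expectations in Proposition \ref{prop:poisson}, with the error bound truncated at 1. Let $n\to\infty$, then $L\to\infty$, and then $r\to\infty$. Local convergence and Lemma \ref{le:mart} give the theorem, with $W_i$ distributed as $\sqrt{c_0}\,M_\infty$.
\end{proof}

We now prove the proposition, and then the three lemmas.

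\begin{proof}[Proof of Proposition \ref{prop:poisson}]
There are five steps.

\emph{Step 1: The conditional law.} Let $I$ be the set of explored vertices. Given $F$ and the environment, an unrevealed half-edge of $k$ attaches to $j\notin I$ with probability $\pi_{kj}/(1-\sum_{v\in I}\pi_{kv})$. On $\Gn$, for $k>j\geq\sqrt n$, this equals
\begin{equation}\label{eq:edge}
\theta^{-1}\Gamma_j\,(jk)^{-1/2}\e^{-a|x(j)-x(k)|}\,\big(1+O(n^{-1/6})\big).
\end{equation}
Also on $\Gn$, the probability of the unweighted forest $F$, given the environment, is
\[
(1+o(1))\,C_F\prod_{v\in F}\Gamma_v^{\,i(v)}\prod_{v\in I}\e^{-c_v\Gamma_v}.
\]
Here $i(v)$ is the number of half-edges of $F$ attached to $v$. The numbers $c_v\geq0$ are deterministic and bounded, and $C_F$ is deterministic and at least a fixed negative power of $n$.

It follows that $\PP(\Gn^c\mid F)=O(\e^{-n^c})$. From now on, all expectations are conditional on $F$ and restricted to $\Gn$. Up to a factor $1+o(1)$, we may bound moments of the $\Gamma_j$, $j\notin I$, as if these were independent gamma variables. Their shape is $\beta+1$ at boundary vertices with sign $+$, and $\beta$ elsewhere. For products of $O(\log n)$ factors with bounded exponents, this bound is asymptotically exact. Indeed, by the Cauchy--Schwarz inequality, the restriction to $\Gn$ has a negligible effect on them.

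\emph{Step 2: The first moment.} Let $u$ and $u'$ be boundary vertices with positions and signs $(x,s)$ and $(y,s')$. Consider connections through $v_0=u,v_1,\ldots,v_k=u'$. Put $s_0=s$, and let $s_l$ be the sign of $x(v_l)-x(v_{l-1})$. The number of choices of half-edges, times the moments of the gamma variables, is
\[
\frac{\omega(s',-s_k)}{m\beta}\prod_{l=1}^k\omega(s_{l-1},s_l).
\]
The first factor accounts for the edge of $F$ at $u'$.

In the product of the terms \eqref{eq:edge}, each interior vertex $v$ receives the factor $1/v$. Up to a factor $\e^{O(1/v)}$, this is the length of the interval $(x(v+1),x(v)]$. So sums over vertices become integrals over positions. By \eqref{eq:omega}, the expected number of connections from $u$ to $u'$ with $k$ edges is at most
\begin{equation}\label{eq:first}
(1+o(1))\,\e^{O(kn^{-1/6})}\ \frac{\nu^k}{n}\ \frac{b_s\e^{x/2}\,b_{s'}\e^{y/2}}{p\,b_+b_-}\ g_k(x,s;y,s').
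\end{equation}
If we restrict the positions along the connection, then the integral \eqref{eq:g} is restricted accordingly.

For $k=O(\log n)$, the matching lower bound holds with $g_k$ replaced by $g_k-O(n^{-c})$. To see this, we remove two parts of the integral. The part where some $x_l$ exceeds $\frac13\log n$ is $O(n^{-c})$ by \eqref{eq:mgf}. In the rest, the part where two positions correspond to the same vertex, or an interior position corresponds to a vertex of $F$, is $O(k^2n^{-1/2})$, because the step densities are bounded.

The weights are independent of the graph. So \eqref{eq:first}, \eqref{eq:ld}, \eqref{eq:Phi} and Lemma \ref{le:ballot} show that the expected number of short connections from $u\in\partial_i$ to $u'\in\partial_j$ is
\begin{equation}\label{eq:mean}
c_0\,w_uw_{u'}\,\e^{\alpha(t_{ij}-t_n)}+o(1).
\end{equation}
In the same way, the expected number of connections of weight at most $2t_n/3$ is at most $n^{-1/3+o(1)}$. This proves the last statement of the proposition.

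\emph{Step 3: Truncation.} Put $K=r^{3/4}$ and $\vep=\alpha\mu/100$. A short connection with $k$ edges is \emph{good} if its endpoints are regular, $t_n/(3\mu)\leq k\leq3t_n/\mu$, and the following hold for every $l$, counted from either end:
\begin{itemize}
\item[(i)] the vertex reached after $l$ steps has position at most $K+\vep l$;
\item[(ii)] these $l$ steps weigh at least $\mu l/2-K$.
\end{itemize}
For large $n$, all positions on a good connection are at most $\frac1{50}\log n$.

By \eqref{eq:mean}, short connections with an irregular endpoint have expected number at most $CMM^{\rm irr}+o(1)$. By \eqref{eq:ld}, those with $k$ outside the given range have expected number $o(1)$. Consider now regular endpoints and $k$ in this range.

By symmetry, it is enough to bound failures of (i) at steps $l\leq k/2$ counted from $u$. Since $x,y\leq K/2$, Lemma \ref{le:ballot} and \eqref{eq:mgf} bound the corresponding part of $g_k$ by
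\[
Ck^{-3/2}\,\E\big[(1+x_l+y)^3;\ x_l>K+\vep l-1\big]\leq Ck^{-3/2}\e^{-c(K+l)}.
\]
For (ii), use the change of measure in \eqref{eq:tilt} and the bound $\PP(\widetilde S_l<\mu l/2-K)\leq C\e^{-c(K+l)}$. Given the first $l$ steps, the sum over $k\geq l$ of the expectations in \eqref{eq:tilt} is at most $C$, because the renewal measure of unit intervals is bounded. We also have $g_k\leq Cr^2t_n^{-3/2}$.

Sum over $l$ and over the endpoints, and use that $h$ is bounded away from 0. We find that the expected number of short connections that are not good is at most
\begin{equation}\label{eq:notgood}
CMM^{\rm irr}+CM^2\e^{-cK}+o(1).
\end{equation}

\emph{Step 4: Overlapping connections.} Let $Z$ be the number of good connections, and let $\Lambda$ be its mean given $F$ and the environment. Under this conditioning, a possible connection is independent of the family of those that share no vertex with it. The Chen--Stein bound \cite[Theorem 1]{AGG} therefore gives
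\begin{equation}\label{eq:CS}
\big|\PP(Z=0\mid F,\text{ environment})-\e^{-\Lambda}\big|\leq B_1+B_2.
\end{equation}
Both $B_1$ and $B_2$ are sums over ordered pairs $(\wp,\wp')$ of possible connections that share a vertex. In $B_1$, the summand is the product of the conditional probabilities that $\wp$ and $\wp'$ are present and good. In $B_2$, we require $\wp\neq\wp'$, and the summand is the conditional probability that both are present and good. We claim that
\begin{equation}\label{eq:B}
\E[B_1+B_2]\leq C(1+M)^3\e^{-cr}+o(1).
\end{equation}

Consider $B_2$. Fix $\wp$ together with weights that make it good. The path $\wp'$ splits into subpaths of $\wp$ and $e\geq1$ \emph{excursions}, which have no edges and no interior vertices on $\wp$. It is determined by its endpoints and its excursions. By Step 1, the expectation factorizes over $\wp$ and the excursions, up to a constant for each end of an excursion. For an excursion with given ends, the bound \eqref{eq:first} holds up to a constant, with any choice of signs.

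Suppose first that $e\geq2$. Bound the indicator that $\wp'$ is short by $C\e^{\alpha t_n}\prod\e^{-\alpha X(f)}$, where $f$ runs over the edges of the excursions. Taking expectations cancels the powers of $\nu$. Each excursion has $O(\log^3n)$ choices of ends and length. Since $g_k\leq a$ and its ends have positions at most $\frac1{50}\log n$, each choice contributes at most $Cn^{-1+1/50}$. The total over $\wp'$ is at most
\[
n^{1+o(1)}\sum_{e\geq2}n^{-0.97e}=o(1).
\]

Suppose now that $e=1$, and let $v$ and $v'$ be the ends of the excursion. Extend the definition of $d$ to $v$ by adding the weight of the part of $\wp'$ between $v$ and the corresponding endpoint, and do the same for $v'$. The excursion must weigh at most $t_n-d(v)-d(v')+O(1)$. By Lemma \ref{le:ballot} and \eqref{eq:Phi}, such excursions contribute at most $Cf(v)f(v')$, where
\[
f(v)=\e^{x(v)/2-\alpha d(v)}\,(1+x(v))^3\,(1+d(v))^{3/2}.
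\]

Each of $v$ and $v'$ is of one of two kinds. The first kind is a regular boundary vertex off $\wp$. The sum of $f$ over these is at most $Cr^4M$. The second kind is reached by following $\wp$ for $l\geq0$ steps from one of its endpoints. By regularity, (i) and (ii), the sum of $f$ over these is at most
\[
C\sum_{l\geq0}\exp\Big(K+\vep l-\frac\alpha2\Big(\frac{\mu r}2+\frac{\mu l}2-K\Big)\Big)\leq C\e^{-cr}.
\]
Since $\wp'$ meets $\wp$, at least one of the two ends is of the second kind. The total over $\wp'$ is thus at most $C(1+M)\e^{-cr}+o(1)$. Summing over $\wp$ gives a factor $CM^2+o(1)$, by \eqref{eq:mean}. This proves the bound for $B_2$.

For $B_1$, regard $\wp'$ as a path in a conditionally independent copy of the graph. It has no edges in common with $\wp$, and we cut it into excursions at the vertices of $\wp$. The same estimates apply, with only $l=0$ occurring. This proves \eqref{eq:B}.

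\emph{Step 5: Conclusion.} Expand $\Lambda^2$ as a sum over pairs of connections. By Step 1, vertex-disjoint pairs contribute at most $(1+o(1))(\E\Lambda)^2$ to its mean. The other pairs contribute $\E B_1$. Hence
\[
\E|\Lambda-\E\Lambda|\leq(\E B_1)^{1/2}+o(1).
\]
Combining this with \eqref{eq:mean}--\eqref{eq:B} proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:ballot}]
By symmetry, assume that $x<y$. Interpolate the walk linearly. It becomes a particle that moves at unit speed, completes steps at rate $a$, and reverses direction with probability $\bar p$ after each step. Give each completed step a weight $z\in(0,1)$.

For the particle without killing, let $R\in(0,1)$ be the expected weight accumulated until the first return to its starting level. By lack of memory, the expected weight accumulated until it has advanced a distance $\xi$ in its initial direction has the form $\e^{-\gamma\xi}$. Conditioning on the first step gives
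\[
\gamma=a(1-pz-\bar pzR),\qquad R=\frac{az(pR+\bar p)}{a+\gamma}.
\]
Therefore
\begin{equation}\label{eq:gamma}
\gamma=a\sqrt{(1-z)(1-(p-\bar p)z)},\qquad R=\frac{a\bar pz}{a(1-pz)+\gamma},\qquad\frac{R^{-1}-R}2=\frac{\kappa\gamma}z.
\end{equation}

Start the particle at $x$ in direction $\varsigma$. Let $N$ be the expected total weight of its passages through $y$ in direction $\varsigma'$ before it hits 0. Successive passages alternate in direction. Subtracting those that occur after 0 has been hit, we get
\[
N=\frac{R^{\indic{\varsigma'=-}}}{1-R^2}\Big(R^{\indic{\varsigma=-}}\e^{-\gamma(y-x)}-R^{1+\indic{\varsigma=+}}\e^{-\gamma(y+x)}\Big).
\]
A step ends at $y$ with density $a$ times the probability that it passes $y$. So
\[
\sum_{k\geq1}g_kz^k=az\sum_{\varsigma,\varsigma'}P(s,\varsigma)\,N\,P(\varsigma',-s').
\]

By \eqref{eq:gamma}, this function extends analytically to a disc of radius larger than 1, slit along $[1,\infty)$. There $\operatorname{Re}\gamma>0$, the function $R$ is bounded, and $R^2$ approaches 1 only at $z=1$. Near $z=1$, we have $\log R=-\kappa\gamma+O(|\gamma|^3)$ and $\gamma=a\sqrt{2\bar p(1-z)}\,(1+O(|1-z|))$.

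Put $\tilde x=x+\kappa\indic{\varsigma=+}$ and $\tilde y=y+\kappa\indic{\varsigma'=-}$. With $R$ replaced by $\e^{-\kappa\gamma}$, the formula for $N$ reads $\e^{-\gamma\tilde y}\sinh(\gamma\tilde x)/\sinh(\gamma\kappa)$. Since $\operatorname{Re}\gamma>0$, Taylor's formula gives
\[
N=\frac{\tilde x}\kappa-\frac{\tilde x\tilde y}\kappa\,\gamma+O\big((1+x+y)^3|1-z|\big).
\]
Averaging over $\varsigma$ and $\varsigma'$ turns $\tilde x$ into $h(x,s)$ and $\tilde y$ into $h(y,s')$.

By the transfer theorem of \cite{FO}, a function that is analytic in such a slit disc and bounded there by $A|1-z|$ has coefficients $O(Ak^{-2})$. The $k$th coefficient of $-\sqrt{1-z}$ is $k^{-3/2}/(2\sqrt\pi)+O(k^{-5/2})$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:mart}]
First let the tree start from an individual $(x,s)$. By \eqref{eq:omega}, for every $f\geq0$,
\begin{multline}\label{eq:mto}
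\E\Big[\sum_{u\text{ in generation }r}w_u\,f(x(u),s(u),d(u))\Big]\\
=b_s\e^{x/2}\,\E\big[h(x_r,s_r)\,f(x_r,s_r,\widetilde S_r);\ x_1,\ldots,x_r>0\big].
\end{multline}
Since $h$ is harmonic for the killed walk, $(M_r)$ is a martingale with mean $H(x,s)$.

For small $\eta>0$, we have $\E[M_1^{1+\eta}]\leq CH(x,s)^{1+\eta}$, uniformly in $(x,s)$. For the at most $m$ children above $x$, this holds because $\chi>1/2$. Given $\Gamma$, the children below $x$ contribute a Poisson sum with mean at most $C\Gamma H(x,s)$, in which each term is at most $CH(x,s)$. This sum has second moment at most $CH(x,s)^2$.

Apply the von Bahr--Esseen inequality \cite{vBE} conditionally on generation $r$, and then use \eqref{eq:mto} and \eqref{eq:mgf}. This gives
\[
\E|M_{r+1}-M_r|^{1+\eta}\leq C\,\E\sum_{u\text{ in generation }r}w_u^{1+\eta}\leq C_\eta\,H(x,s)^{1+\eta}\,\e^{-c\eta r+C\eta^2r},
\]
where the negative term in the exponent comes from $\E[\e^{-\eta\alpha\widetilde S_r}]$. For small $\eta$, the martingale thus converges in $L^{1+\eta}$, and $\E[M_\infty^{1+\eta}]\leq C(\E M_\infty)^{1+\eta}$. By H\"older's inequality, $\PP(M_\infty>0)\geq c$, uniformly in $(x,s)$.

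Now consider the P\'olya point tree itself. Its first generation is finite, so $M_r$ converges to a finite limit. No generation is empty. Hence the conditional probability of $\{M_\infty>0\}$, given the first $r$ generations, is at least $c$ for every $r\geq1$. L\'evy's zero-one law gives $M_\infty>0$ almost surely.

The mean offspring of the root is at most that of an individual with sign $+$. By \eqref{eq:mto}, the irregular individuals therefore contribute at most
\[
C\,\E\big[1+|x_r|;\ x_r>r^{2/3}\text{ or }\widetilde S_r\notin[\mu r/2,2\mu r]\big]
\]
in expectation, where $x_0$ is Exp($1/2$). This tends to 0 by \eqref{eq:mgf} and Chernoff's bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:old}]
Restrict to the event that \eqref{eq:as} holds with a fixed $C_0$. Consider a self-avoiding path with $k$ edges. Its vertices are distinct, so the product of the factors $\e^{\vep_{kj}}$ along it is at most $\e^{Ck^{2/3}}$. The same bound covers the factors $\e^{O(1/v)}$ that arise when sums are replaced by integrals.

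We now repeat the calculation that led to \eqref{eq:first}, without conditioning, and average over the endpoints. The expected number of paths as in the lemma with $k$ edges is at most
\[
\frac Cn\,\e^{Ck^{2/3}}\,\nu^k\,\PP(S_k\leq t)\ \PP\Big(\max_{l\leq k}x_l\geq\tfrac13\log n\Big),
\]
where $x_0$ is Exp($1/2$). For $k\leq2t/\mu$, the last probability is $O(n^{-c})$ by \eqref{eq:mgf}, and the rest is at most $n^{o(1)}$ by \eqref{eq:tilt}. The sum over $k>2t/\mu$ is $O(n^{-c})$ by \eqref{eq:ld}. So the total tends to 0. Letting $C_0\to\infty$ completes the proof.
\end{proof}

\end{document}
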